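\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{corollary}{Corollary}

\newcommand{\tprob}{\textsc{Tracking Paths}}
\newcommand{\rft}{\textsc{$r$-Fault Tolerant Feedback Vertex Set}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\prob}[3]{\par\medskip\noindent\fbox{\begin{minipage}{0.97\textwidth}#1\\ \textbf{Input:} #2\\ \textbf{Output:} #3\end{minipage}}\par\medskip}

\title{Optimal Approximation for Weighted Tracking Paths\\ and Fault Tolerant Feedback Vertex Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \tprob{} one looks for a minimum weight set of vertices such that every $s$-$t$ path is determined by the sequence in which it visits them. The best known approximation factors are $6$ for weighted and $4$ for unweighted graphs. We lower them to $4$ and $3$. Under the Unique Games Conjecture, we show that $4$ is optimal for weighted graphs and that no factor below $5/2$ is possible for unweighted graphs. The same method gives a $2r$-approximation algorithm for \rft{} for every $r\ge2$, even if $r$ is part of the input. This factor is optimal too, under the same conjecture and randomized reductions.
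\end{abstract}

\section{Introduction}

Let $G$ be an undirected simple graph with two distinct vertices $s$ and $t$. A set $T\subseteq V(G)$ of \emph{trackers} is a \emph{tracking set} if no two distinct $s$-$t$ paths visit the same sequence of trackers. This paper determines how well the following problem can be approximated.

\prob{\tprob}{A graph $G$, positive integer vertex weights $w$, and vertices $s,t$.}{A tracking set of minimum weight.}

\paragraph{Known results}
The problem is NP-hard~\cite{BCLRS}. Eppstein et al.~\cite{EGLM} approximated it within a factor of $4$ in unweighted planar graphs. Goodrich et al.~\cite{GGKM} obtained an approximation scheme for unweighted $H$-minor-free graphs and logarithmic factors in general. Bla\v{z}ej et al.~\cite{BCKKSV} gave the first constant factors for general graphs: $6$ with weights and $4$ without. We know of no later improvement. We improve both factors and match the first one with a lower bound based on the Unique Games Conjecture (UGC).\footnote{A proof of the UGC has been announced in a recent preprint~\cite{UG}. We keep it as an explicit hypothesis.}

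\begin{theorem}\label{thm:tp}
\tprob{} has a $4$-approximation algorithm, and a $3$-approximation algorithm in unweighted graphs. Under the UGC, every constant factor below $4$, respectively below $5/2$, is NP-hard to achieve.
\end{theorem}

This settles the weighted problem. We do not determine the best unweighted factor, which lies between $5/2$ and $3$.

A \emph{feedback vertex set} (fvs) is a vertex set meeting all cycles. Our method also applies to the following variant, studied in~\cite{Misra,BCKKSV}.

\prob{\rft}{A graph $G$ with positive integer vertex weights $w$.}{A minimum weight vertex set containing at least $r+1$ vertices of each cycle.}

For constant $r$, Bla\v{z}ej et al.\ achieve the factors $2r+2$ with weights and $r+2$ without. They leave open the case in which $r$ grows with the input.

\begin{theorem}\label{thm:ft}
For $r\ge 2$ given as part of the input, \rft{} has a $2r$-approximation algorithm, and an $(r+1)$-approximation algorithm in unweighted graphs. If the UGC holds and $\mathrm{NP}\not\subseteq\mathrm{BPP}$, then the factor $2r$ is optimal for every fixed $r\ge2$.
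\end{theorem}

\paragraph{Relation between cycles and long paths}
The algorithm of~\cite{BCKKSV} for \tprob{} first buys a $2$-approximate fvs. It then solves a linear program on the remaining forest and cuts paths of fractional length at least $1/2$, which costs up to $4\cdot\OPT$. We keep this outline, but pay for both steps from one fractional solution. Cutting a tree can cost four times the fractional value, whereas cutting a single path costs only twice that value. We cut at the lower rate along paths that follow the cycles of $G$, and show that the saving pays for the whole fvs.

\paragraph{Related work}
Our fvs comes from the degree-proportional weight reduction used by Becker and Geiger~\cite{BG} and by Bafna et al.~\cite{BBF}. The inequalities~\eqref{eq:density} below are due to Chudak et al.~\cite{CGHW}; see Chandrasekaran et al.~\cite{CCK} for their form on non-induced subgraphs. We handle the linear program by the round-or-cut technique~\cite{CFLP}, which is applied to feedback vertex sets in~\cite{CCK}. Lemma~\ref{lem:random} refines the random offset rounding of~\cite{BCKKSV}, which builds on Agrawal et al.~\cite{ALMSZ}. The unweighted lower bound follows the pattern of the reductions in~\cite{KR,DMR,KMTV}.

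\paragraph{Preliminaries and Notations}
Paths are simple and may consist of one vertex. We write $V=V(G)$ and $z^+=\max\{z,0\}$. For a vector $x$ and a vertex set or subgraph $U$, let $x(U)$ be the sum of $x_v$ over the vertices of $U$. For a path, we call this its \emph{$x$-length}. Let $w(x)=\sum_v w(v)x_v$. Unweighted means $w\equiv1$. The degree of $v$ in a subgraph $K$ is $d_K(v)$, which is $0$ if $v\notin V(K)$. If $K$ is connected, then $\gamma(K)=|E(K)|-|V(K)|+1$ is the dimension of its cycle space.

We use two results on the minimum size of a vertex cover of a $k$-uniform hypergraph, for fixed $k\ge3$ and $\eps>0$. It is NP-hard to approximate this number within $k-1-\eps$~\cite{DGKR}, and under the UGC within $k-\eps$~\cite{KR}.

\section{Cutting Cycles and Long Paths}\label{sec:round}

This section develops the rounding procedure behind all our algorithms. The \emph{density inequality} of a connected subgraph $K\subseteq G$ with at least one edge is
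\begin{equation}\label{eq:density}
\sum_{v\in V(K)}(d_K(v)-1)\,x_v\ \ge\ \gamma(K).
\end{equation}
It holds for the indicator vector of every fvs $T$. Indeed, if $K\setminus T$ is a nonempty forest, then $|E(K)|\le\sum_{v\in T}d_K(v)+|V(K)\setminus T|-1$, which is~\eqref{eq:density}. If $V(K)\subseteq T$, then~\eqref{eq:density} says $|E(K)|\ge1$.

\begin{lemma}\label{lem:round}
Given $G$, $w$, an integer $r\ge2$, and a rational $x\in[0,1]^V$, one can find in polynomial time either a density inequality violated by $x$, or an fvs $T$ such that all paths of $G\setminus T$ have $x$-length less than $1/r$ and $w(T)\le2r\cdot w(x)$. In the unweighted case the bound improves to $|T|\le(r+1)\,x(V)$.
\end{lemma}

Once an fvs is fixed, the rest can be done optimally.

\begin{observation}\label{obs:dp}
In a forest, a minimum weight set meeting all paths of $x$-length at least $1/r$ can be found in polynomial time.
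\end{observation}
\begin{proof}
Root each tree and use dynamic programming. The state of a vertex $v$ is either ``deleted'' or the largest $x$-length $h$ of a surviving downward path from $v$. So there are at most $|V|+1$ states, and we store the least cost of each. A deleted vertex places no restriction on its children. A surviving vertex needs $x_v<1/r$ and starts with $h=x_v$. Its children are then added one by one. A child in state $h'$ (read $h'=0$ if it is deleted) is allowed if $h+h'<1/r$, and changes the state to $\max\{h,x_v+h'\}$.
\end{proof}

\subsection{Weighted Version}

We first choose the fvs, together with a spanning forest that is used in the analysis.

\begin{lemma}\label{lem:layers}
One can compute in polynomial time an fvs $S$, subgraphs $G_1\supseteq\dots\supseteq G_k$ of $G$, numbers $\lambda_1,\dots,\lambda_k\ge0$, and a spanning forest $F$ of $G$ containing $G\setminus S$, such that:
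\begin{enumerate}
\item[(a)] the function $\bar w=w-\sum_i\lambda_i d_{G_i}$ is nonnegative and vanishes on $S$;
\item[(b)] for each component $K$ of each $G_i$, the minimum degree of $K$ is at least $2$, $|S\cap V(K)|\le\gamma(K)$, and $F\cap K$ is a spanning tree of $K$.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with $H_1=G$ and $\bar w=w$. While $H_i$ has a cycle, let $G_i$ be the union of its cycles. Let $v_i\in V(G_i)$ minimize $\bar w(v)/d_{G_i}(v)$, and let $\lambda_i$ be this minimum. Subtract $\lambda_id_{G_i}$ from $\bar w$ and put $H_{i+1}=H_i\setminus\{v_i\}$. The process ends with a forest $H_{k+1}$, and $S=\{v_1,\dots,v_k\}$ satisfies~(a). Put $F_{k+1}=H_{k+1}$. For $i=k,\dots,1$ extend $F_{i+1}$ to a maximal spanning forest $F_i$ of $H_i$, and let $F=F_1$.

Let $K$ be a component of $G_i$. It is a union of cycles, so its minimum degree is at least $2$. If $v_j\in V(K)$, then $j\ge i$ and $v_j$ lies on a cycle of $H_j$. This cycle is contained in $K$ and avoids $v_1,\dots,v_{j-1}$. The cycles obtained for different $j$ are therefore linearly independent, and $|S\cap V(K)|\le\gamma(K)$. Finally, any two vertices of $K$ are joined by a path in $F_i$. No bridge of $H_i$ separates them, so the path uses no bridge and lies in $K$. Hence the forest $F\cap K$ is connected and spans $K$.
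\end{proof}

Next we describe a random way to cut a rooted forest $F$, given a set $S\subseteq V(F)$ and a vector $y\ge0$. Suppose that every vertex with children has one \emph{main} child; the others are \emph{side} children. For $\tau\in[0,1]$ and $z\ge0$ let
\[
\Phi_\tau(z)=\min\{z,\ (z+\tau)/2,\ 1\}.
\]
This is the distribution function with density $1$ on $(0,\tau)$ and density $1/2$ on $(\tau,2-\tau)$. We define numbers $\tau_v,\tau'_v,p_v\in[0,1]$ from the top down. Roots have $\tau_v=0$. For a vertex $v$ and a child $c$ of $v$, put
\[
\tau'_v=(\tau_v-y_v)^+,\qquad
p_v=\begin{cases}1&\text{if }v\in S,\\ \Phi_{\tau_v}(y_v)&\text{otherwise,}\end{cases}\qquad
\tau_c=\begin{cases}\tau'_v&\text{if $c$ is main,}\\ 1-p_v&\text{otherwise.}\end{cases}
\]
Informally, a chain of main children is cut at rate $1$ on an initial part of length at most $1$, and at rate $1/2$ afterwards. Since $\tau_v-\tau'_v=\min\{y_v,\tau_v\}$, we have
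\begin{equation}\label{eq:p}
p_v\le y_v\quad\text{and}\quad 2p_v\le y_v+\tau_v-\tau'_v\qquad\text{for all }v\notin S.
\end{equation}

\begin{lemma}\label{lem:random}
There is a random set $T\supseteq S$ such that $\Pr[v\in T]=p_v$ for every $v$, and all paths of $F\setminus T$ have $y$-length less than $2$.
\end{lemma}
\begin{proof}
From the top down, we give each vertex $v$ a random \emph{allowance} $A_v\in[0,2]$ with distribution function $\Phi_{\tau_v}$. We put $v$ into $T$ if $v\in S$ or $A_v\le y_v$, so that $\Pr[v\in T]=p_v$. For a child $c$ of $v$ we require $A_c\le B_c$, where
\[
B_c=\begin{cases}
2&\text{if }v\in T,\\
A_v-y_v&\text{if $v\notin T$ and $c$ is the main child,}\\
\min\{A_v-y_v,\ 2-A_v\}&\text{if $v\notin T$ and $c$ is a side child.}
\end{cases}
\]
By the standard coupling of stochastically ordered variables, such an $A_c$ exists provided that $\Pr[B_c\le z]\le\Phi_{\tau_c}(z)$ for all $z\ge0$. This is trivial for $z\ge2$, so let $z<2$. Then $B_c\le z$ implies $v\notin T$. The density of $A_v$ gives
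\begin{equation}\label{eq:window}
\Pr[y_v<A_v\le y_v+z]\ \le\ \tfrac12\bigl(z+\min\{z,\tau'_v\}\bigr)=\min\{z,\ (z+\tau'_v)/2\}.
\end{equation}
As probabilities are at most $1$, this settles the case of the main child.

Let $c$ be a side child. For $z\le1$ we have $\Pr[A_v\ge2-z]=(z-\tau_v)^+/2$. Adding this to~\eqref{eq:window} and using $\tau'_v\le\tau_v$ yields
\[
\Pr[B_c\le z]\le\tfrac12\bigl(z+\min\{z,\tau_v\}+(z-\tau_v)^+\bigr)=z .
\]
The bound $z$ is trivial for $z>1$. Also $\Pr[B_c\le z]\le\Pr[v\notin T]=\tau_c$. Since $\min\{z,\tau_c\}\le\Phi_{\tau_c}(z)$, the allowances exist.

If $v\notin T$, then $y_v<A_v$, and $A_c\le A_v-y_v$ for every child $c$. By induction, each downward path of $F\setminus T$ starting at $v$ has $y$-length less than $A_v\le2$. Any other path of $F\setminus T$ descends from its top vertex $v$ through two children, at least one of them a side child. Its $y$-length is less than $y_v+(A_v-y_v)+(2-A_v)=2$.
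\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round} for weighted graphs]
Apply Lemma~\ref{lem:layers} and test~\eqref{eq:density} for every component of every $G_i$. If a test fails, return that inequality. Otherwise return $S$ together with the set that Observation~\ref{obs:dp} finds in $G\setminus S$. It remains to show that some superset of $S$ of weight at most $2r\cdot w(x)$ meets all paths of $x$-length at least $1/r$.

Put $y=2rx$ and root the trees of $F$ arbitrarily. As the main child of $v$, choose a child $c$ for which the edge $vc$ belongs to as many of the graphs $G_i$ as possible. Let $T$ be the random set of Lemma~\ref{lem:random}. Since $G\setminus T\subseteq G\setminus S\subseteq F$, all paths of $G\setminus T$ have $x$-length less than $1/r$. We claim that every component $K$ of every $G_i$ satisfies
\begin{equation}\label{eq:layer}
\sum_{v}d_K(v)\,p_v\ \le\ \sum_{v}d_K(v)\,y_v .
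\end{equation}
Here and in the proof of the claim, sums range over $V(K)$, and $\gamma=\gamma(K)$.

Let $\rho$ be the top vertex of the tree $F\cap K$. The graphs $G_i$ are nested, so if $v$ has any child in $F\cap K$, then its main child is one of them. Consequently $v\ne\rho$ has at most $d_K(v)-2$ side children in $F\cap K$, and $\rho$ has at most $d_K(\rho)-1$. Sum the definition of $\tau_c$ over all vertices $c\neq\rho$ of $K$. Allowing $1$ for $\tau_\rho$ and $1$ for the extra side child of $\rho$, we get
\[
\sum_v\tau_v\ \le\ 2+\sum_v\tau'_v+\sum_v(d_K(v)-2)(1-p_v).
\]
Since $\sum_v(d_K(v)-2)=2\gamma-2$, this reads
\[
\sum_v(\tau_v-\tau'_v)+\sum_v(d_K(v)-2)\,p_v\ \le\ 2\gamma .
\]
By~\eqref{eq:p} and $|S\cap V(K)|\le\gamma$, we also have
\[
2\sum_vp_v\ \le\ 2\gamma+y(K)+\sum_v(\tau_v-\tau'_v).
\]
The sum of the last two inequalities is $\sum_vd_K(v)p_v\le4\gamma+y(K)$. The density inequality of $K$ gives $4\gamma\le2r\gamma\le\sum_v(d_K(v)-1)y_v$, and~\eqref{eq:layer} follows.

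Finally, $\bar w(v)p_v\le\bar w(v)y_v$ for all $v\in V$, by~\eqref{eq:p} and because $\bar w$ vanishes on $S$. As $w=\bar w+\sum_i\lambda_id_{G_i}$, the claim yields $\mathbb E[w(T)]=w(p)\le w(y)=2r\cdot w(x)$.
\end{proof}

\subsection{Unweighted Version}

Without weights the forest is cheaper to cut, and we let the fvs depend on $x$.

\begin{lemma}\label{lem:unw}
One can find in polynomial time either a violated density inequality or an fvs $S$ with $|S|-2x(S)\le x(V)$.
\end{lemma}
\begin{proof}
We proceed recursively and treat components separately. Let $G$ be connected and nonempty. In the following three cases we recurse on a smaller graph.
\begin{enumerate}
\item Some vertex has degree at most $1$. Delete it.
\item Some vertex $v$ has $x_v\ge1/3$. Add it to $S$ and delete it.
\item Some cycle $C$ has at most one vertex of degree at least $3$. If $x(C)<1$, return the density inequality of $C$. Otherwise add a vertex of $C$ of largest degree to $S$ and delete $V(C)$. Every cycle meeting $C$ contains the chosen vertex.
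\end{enumerate}
In each case $|S|-2x(S)$ grows by at most the $x$-value of the deleted vertices.

Suppose that no case applies. Test the density inequality of $G$ and assume that it holds. Let $B$ be the set of vertices of degree $3$, and $D$ the set of those of larger degree. Form a multigraph $M$ on $B$ with one edge for each path of $G$ that joins two vertices of $B$ and has all inner vertices of degree $2$. Its maximum degree is at most $3$. A locally maximum cut of $M$, found by moving single vertices, is thus a partition $B=B_1\cup B_2$ in which each vertex is incident with at most one edge inside its own part.

Both $S_1=D\cup B_1$ and $S_2=D\cup B_2$ are feedback vertex sets. Indeed, a cycle avoiding $S_1$ would contain at least two vertices of $B_2$, as case~3 does not apply. Each of them would be incident with two edges of $M$ inside $B_2$. The same argument applies to $S_2$. Since all $x_v<1/2$, the average of $|S_j|-2x(S_j)$ over $j=1,2$ is
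\begin{align*}
\sum_{v\in D}(1-2x_v)+\sum_{v\in B}\bigl(\tfrac12-x_v\bigr)
&\le\sum_{v\in V}(d_G(v)-2)\bigl(\tfrac12-x_v\bigr)\\
&=\gamma(G)-1-\sum_{v\in V}(d_G(v)-1)x_v+x(V)\ \le\ x(V).
\end{align*}
We return the better of the two sets.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round} for unweighted graphs]
Take $S$ from Lemma~\ref{lem:unw}, root the trees of $G\setminus S$, and start with $T=S$. As long as possible, pick a deepest vertex whose current subtree has $x$-value at least $1/r$, add it to $T$, and discard that subtree. At the end every component of $G\setminus T$ has $x$-value less than $1/r$. The discarded subtrees are disjoint and $r\ge2$, so
\[
|T|\le|S|+r\,x(V\setminus S)\le x(V)+2x(S)+r\,x(V\setminus S)\le(r+1)\,x(V).\qedhere
\]
\end{proof}

\subsection{From Rounding to Approximation}

Let $\mathcal O$ be an implicitly given family of nonempty vertex sets, each of which is the union of the vertex sets of at most $r$ paths of $G$. Call a set \emph{feasible} if it is an fvs and meets every member of $\mathcal O$.

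\begin{lemma}\label{lem:ellipsoid}
Let $r\ge2$. Suppose that for any fvs $T$ one can, in polynomial time, find a member of $\mathcal O$ disjoint from $T$ or decide that there is none. Then a minimum weight feasible set can be approximated in polynomial time within $c=2r$, and within $c=r+1$ in the unweighted case.
\end{lemma}
\begin{proof}
For an integer $W$, let $P_W$ be the polytope of all $x\in[0,1]^V$ that satisfy $w(x)\le W$, all density inequalities, and $x(O)\ge1$ for all $O\in\mathcal O$. Each of these inequalities has polynomial encoding length, and $P_W\neq\emptyset$ if $W\ge\OPT$.

Given a rational $x$, we can either find a violated inequality of $P_W$ or \emph{succeed}, that is, find a feasible set of weight at most $cW$. First check $x\in[0,1]^V$ and $w(x)\le W$. Then apply Lemma~\ref{lem:round}. If it returns a feasible set $T$, we succeed. If it returns an infeasible one, find $O\in\mathcal O$ disjoint from $T$. This set consists of at most $r$ paths of $G\setminus T$, so $x(O)<1$.

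Given a separation oracle, the ellipsoid method finds a point of $P_W$ or proves $P_W=\emptyset$ in polynomial time~\cite[Theorem~6.4.1]{GLS}. Run it with our procedure as the oracle, and stop at the first success. Until then, all answers are valid separations. If the method outputs a point of $P_W$, our procedure succeeds on that point. So a run fails only if $W<\OPT$. Binary search over the integers in $[0,w(V)]$ now finds a successful $W\le\OPT$.
\end{proof}

\section{Approximate $r$-Fault Tolerant Feedback Vertex Set}

This section proves Theorem~\ref{thm:ft}, starting with the lower bound.

\subsection{Hardness of Approximation}

\begin{lemma}\label{lem:fthard}
Fix $r\ge2$. If the UGC holds and $\mathrm{NP}\not\subseteq\mathrm{BPP}$, then no polynomial time algorithm approximates \rft{} within a constant below $2r$.
\end{lemma}
\begin{proof}
Fix $\eps\in(0,1)$. Take a $2r$-uniform hypergraph on a set $U$ with $m\ge1$ edges and vertex cover number $\kappa$. Put
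\[
\delta=\eps/m,\qquad D=\lceil16\delta^{-r}\rceil,\qquad N=10r(mDr^2)^r,\qquad \Lambda=\lceil rmD/\eps\rceil .
\]
For each hyperedge $e$, draw $DN$ independent uniform tuples from $[N]^r$, called \emph{$e$-tuples}. In the \emph{incidence multigraph}, each tuple is joined to its $r$ entries. The expected number of its cycles through exactly $\ell$ tuples is at most $(mDN)^\ell r^{2\ell}N^{-\ell}$. So with probability at least $0.9$, at most $N$ cycles have $\ell\le r$. Discard one tuple from each of them. In particular, the remaining tuples have distinct entries.

A fixed set of at least $\delta N$ indices contains all entries of at least $16N$ of the drawn $e$-tuples in expectation. By the Chernoff bound, this number is below $8N$ with probability at most $\exp(-2N)$. There are at most $m2^N$ choices of $e$ and the set. Hence, with probability at least $0.8$, every such set contains a remaining $e$-tuple for every $e$. Assume that this happens.

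Take $N$ stars, each with a copy of $U$ as its leaves. Leaves have weight $\Lambda$ and centres have weight $\Lambda|U|$. For each $e=\{u_1,v_1,\dots,u_r,v_r\}$ and each remaining $e$-tuple $(j_1,\dots,j_r)$, add $r$ \emph{hubs} of weight $1$. The $i$-th hub is adjacent to $v_i$ in star $j_i$ and to $u_{i+1}$ in star $j_{i+1}$, with indices modulo $r$. We show that
\[
(1-\eps)N\Lambda\kappa\le\OPT\le(1+\eps)N\Lambda\kappa ,
\]
which proves the lemma by~\cite{KR}.

For the upper bound, take all hubs and a minimum vertex cover in every star. Consider a cycle $C$ with at most $r$ hubs. View stars as vertices and hubs as edges. The hubs of $C$ then form a nonempty closed trail, which contains a cycle. If that cycle used hubs of two different tuples, the incidence multigraph would still have a cycle through at most $r$ tuples. So it consists of all $r$ hubs of one $e$-tuple. Thus $C$ also visits a copy of each vertex of $e$, and contains $r+1$ chosen vertices.

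For the lower bound, take any solution. For each $e$, fewer than $\delta N$ stars have neither their centre nor a leaf from $e$ in the solution. Otherwise these stars would contain a remaining $e$-tuple, giving a cycle on which only the $r$ hubs can be chosen. So in all but $\eps N$ stars the solution contains the centre or a vertex cover, and has weight at least $\Lambda\kappa$.
\end{proof}

\subsection{Computation of an Approximate Solution}

\begin{corollary}
For $r\ge2$, \rft{} can be approximated within $2r$, and within $r+1$ in unweighted graphs, in polynomial time with an exponent independent of $r$.
\end{corollary}
\begin{proof}
If some cycle has at most $r$ vertices, there is no solution. Otherwise let $\mathcal O$ consist of the sets $V(C)\setminus Y$, where $C$ is a cycle and $|Y|\le r$. Each is nonempty and formed by at most $r$ paths, and the feasible sets are exactly the solutions. Given $T$, shortest path computations find a cycle $C$ minimizing $|V(C)\cap T|$. If this number is at most $r$, then $V(C)\setminus T\in\mathcal O$; otherwise $T$ is feasible. So Lemma~\ref{lem:ellipsoid} applies.
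\end{proof}

\section{Approximate Tracking Set}

Two vertices $a,b$ of a cycle $C$ form a \emph{local $s$-$t$ pair} if there are disjoint paths from $s$ to $a$ and from $b$ to $t$ that meet $C$ only in $a$ and $b$, respectively. A graph is \emph{preprocessed} if all its vertices and edges lie on $s$-$t$ paths. Deleting the other vertices and edges takes polynomial time~\cite{BCLRS}, and changes neither the $s$-$t$ paths nor the cycles with a local pair. We use the following known facts.

\begin{lemma}[Banik et al.~\cite{BCLRS}; see also \cite{GGKM}]\label{lem:char}
A set $T$ is a tracking set if and only if it meets $V(C)\setminus\{a,b\}$ for every cycle $C$ and every local $s$-$t$ pair $a,b$ of $C$. In a preprocessed graph, every tracking set is an fvs.
\end{lemma}

\subsection{Hardness of Approximation}

Both lower bounds pass through one auxiliary problem. A \emph{separation instance} is a vertex-weighted graph $H$ with a list of $m\ge1$ \emph{demands}. A demand consists of two pairs $(u,v)$ and $(u',v')$ of vertices, called \emph{terminals}. A set $X$ \emph{separates} $(u,v)$ if it meets every $u$-$v$ path, possibly in an end. It \emph{satisfies} the demand if it separates at least one of the two pairs. Let $\alpha$ be the least weight of a set satisfying all demands. Let $\beta$ be the least weight of such a set that also contains, from every cycle of $H$, a non-terminal vertex of degree $2$. In our instances $\beta$ is finite.

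\begin{lemma}\label{lem:reduction}
Fix $\eps\in(0,1)$. From a separation instance one can compute in polynomial time a positive integer $M$ and an instance of \tprob{} with
\[
(1-\eps)M\alpha\le\OPT\le M(\beta+\eps).
\]
If $H$ is unweighted, then so is the new instance.
\end{lemma}
\begin{proof}
Let $q$ be the least prime with $q\ge m/\eps$, and give the demands distinct slopes in $\F_q$. Take a copy $H_p$ of $H$ for each point $p\in\F_q^2$, and order the points arbitrarily. Whenever two points $p<p'$ span a line whose slope belongs to a demand $((u,v),(u',v'))$, add two \emph{hubs}. One is adjacent to $u$ in $H_p$ and $u'$ in $H_{p'}$. The other is adjacent to $v$ in $H_p$ and $v'$ in $H_{p'}$. Call this graph $G_0$, and let $L$ be its number of hubs.

To make the hubs cheap, we share them among many copies of $G_0$. Let $q'$ be the least prime with $q'\ge(L+2)/\eps$, and name the hubs of $G_0$ by distinct elements of $\F_{q'}$. The hubs of $G$ are the pairs $(h,z)$, where $h$ is a hub of $G_0$ and $z\in\F_{q'}$. For each $(\xi,\zeta)\in\F_{q'}^2$, add a copy of $G_0$ in which hub $h$ is $(h,\xi h+\zeta)$ and all other vertices are new. Finally add $s$ and $t$, each adjacent to all hubs. The hubs, $s$, and $t$ have weight $1$. There are $M=(qq')^2$ copies of $H$, and the other vertices weigh $Lq'+2\le\eps M$ in total.

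Each hub has at most one neighbor in each copy of $H$. Two copies of $G_0$ share at most one hub. Hence, if two hubs both have neighbors in the same two copies of $H$, then they are the two hubs added for these copies and a single demand.

Let $T$ be a tracking set, and fix a copy of $G_0$ and a demand. Suppose that $T$ fails to satisfy the demand in both $H_p$ and $H_{p'}$, where $p$ and $p'$ span a line of its slope. The corresponding hubs $a,b$ then lie on a cycle with no other tracker. The edges $sa$ and $bt$ make them a local pair, contradicting Lemma~\ref{lem:char}. So the demand fails at most once on each of the $q$ lines of its slope. Therefore $T$ satisfies all demands in at least $q^2-mq\ge(1-\eps)q^2$ of the copies $H_p$. Summing over the copies of $G_0$ gives $w(T)\ge(1-\eps)M\alpha$.

Conversely, let $T$ consist of $s$, $t$, all hubs, and a set attaining $\beta$ in every copy of $H$. Suppose that a cycle $C$ has a local pair $a,b$ with $T\cap V(C)\subseteq\{a,b\}$. A cycle through $s$ or $t$ has three trackers, so $C$ avoids both. It follows that $a$ and $b$ have degree at least $3$. If $C$ has no hub, it contains a tracker of degree $2$ in $G$, a contradiction. It cannot have exactly one hub, as that hub would have two neighbors in one copy of $H$. So $a$ and $b$ are its only hubs, and $C\setminus\{a,b\}$ consists of two paths in different copies of $H$. These paths join the two pairs of one demand, so one of them contains a tracker, again a contradiction. Hence $T$ is a tracking set, of weight at most $M(\beta+\eps)$.
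\end{proof}

\begin{corollary}\label{cor:whard}
It is NP-hard to approximate \tprob{} within any constant below $3$, and under the UGC within any constant below $4$.
\end{corollary}
\begin{proof}
Given a $4$-uniform hypergraph on $U$, let $H$ be a star with leaf set $U$. Give the leaves weight $1$ and the centre weight $|U|$. Split each hyperedge into two pairs to form a demand. Then $\alpha$ and $\beta$ both equal the vertex cover number. Apply Lemma~\ref{lem:reduction} and~\cite{DGKR,KR}.
\end{proof}

Without weights we cannot protect the centre of a star, so we use cycles instead. We need two known tools. The first is the strong form of the UGC, which Khot and Regev~\cite{KR} derived from the usual one. For all $\eta>0$ and $b\in\mathbb N$ there is an $R$ for which the following is NP-hard. Given a multigraph on a set $U$ with a permutation $\pi_{uv}$ of $[R]$ on each edge $uv$, distinguish between two cases.
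\begin{description}
\item[Yes.] There are $U_0\subseteq U$ with $|U_0|\ge(1-\eta)|U|$ and labels $i_u\in[R]$ such that $\pi_{uv}(i_u)=i_v$ for all edges inside $U_0$.
\item[No.] For all $U_0\subseteq U$ with $|U_0|\ge\eta|U|$ and all lists $L_u\subseteq[R]$ of size at most $b$, some edge inside $U_0$ has $\pi_{uv}(L_u)\cap L_v=\emptyset$.
\end{description}

The second tool is a special case of a theorem of Dinur, Mossel, and Regev~\cite[Theorem~3.1]{DMR}. Let $Q$ be a symmetric, irreducible, aperiodic stochastic matrix on a finite set $\Omega$, and let $\eta>0$. Then there are $d\in\mathbb N$ and $\delta>0$ such that the following holds for all $R$. If $f,g\colon\Omega^R\to\{0,1\}$ have means at least $\eta$ under the uniform measure and $\langle f,Q^{\otimes R}g\rangle=0$, then some coordinate $i$ has $I_i^{\le d}(f)\ge\delta$ and $I_i^{\le d}(g)\ge\delta$. Here $I_i^{\le d}$ is the influence of coordinate $i$ on the part of degree at most $d$. It satisfies $\sum_iI_i^{\le d}(f)\le d$.

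\begin{lemma}\label{lem:uhard}
Under the UGC, it is NP-hard to approximate unweighted \tprob{} within any constant below $5/2$.
\end{lemma}
\begin{proof}
Fix $\ell\ge6$ and put $k=4\ell+6$. A \emph{gadget} is a cycle $z_0,c_0,z_1,c_1,\dots,z_{k-1},c_{k-1}$, with indices modulo $k$. Its \emph{pair $j$} is $(z_j,z_{j+\ell})$. Each vertex lies on the shorter path of at most $\ell+1$ pairs, and $4(\ell+1)<k$. So separating all $k$ pairs takes at least five vertices. The set $X_*=\{c_0,c_\ell,c_{2\ell},c_{3\ell},c_{4\ell}\}$ separates them all, since it contains one of any $\ell$ consecutive vertices $c_i$.

Let $\Omega=\{0,\dots,2\ell+6\}$. Put $X_a=\{c_a,c_{a+2\ell+3}\}$ for $a\le2\ell+2$, and $X_a=X_*$ for the other four values of $a$. Let $Y_j$ be the set of those $a$ for which $X_a$ separates pair $j$. Then $|Y_j|=\ell+4$ and $|\Omega\setminus Y_j|=\ell+3$. Define $Q_j(a,a')=1/(\ell+4)$ if exactly one of $a,a'$ is in $Y_j$ or if $a=a'\in Y_j$, and $Q_j(a,a')=0$ otherwise. This matrix is symmetric, stochastic, irreducible, and aperiodic. The matrices $Q_j$ agree up to renaming the elements of $\Omega$, so for a given $\eta>0$ the same $d$ and $\delta$ serve all of them.

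Take an instance of the strong UGC problem with parameters $\eta$ and $b=\lceil d/\delta\rceil$. Let $H$ be the unweighted disjoint union of $N=|U||\Omega|^R$ gadgets, indexed by $(u,\omega)\in U\times\Omega^R$. Consider each edge $uv$, each $j$, and all $\omega,\omega'$ such that $Q_j(\omega_i,\omega'_{\pi_{uv}(i)})>0$ for every $i$. Create a demand consisting of pair $j$ of gadget $(u,\omega)$ and pair $j$ of gadget $(v,\omega')$.

In the Yes case, choose $X_{\omega_{i_u}}$ in gadget $(u,\omega)$ if $u\in U_0$, and choose $X_*$ otherwise. All demands are satisfied, because $Q_j(a,a')>0$ implies $a\in Y_j$ or $a'\in Y_j$. The vertices $c_i$ are not terminals, so
\[
\beta\le\Bigl(2+\frac{12}{2\ell+7}+5\eta\Bigr)N .
\]

In the No case, let $X$ satisfy all demands, and fix $j$. Put $f_u(\omega)=1$ if $X$ does not separate pair $j$ of gadget $(u,\omega)$, and $f_u(\omega)=0$ otherwise. Let $U_0$ be the set of those $u$ for which $f_u$ has mean at least $\eta$. The lists $L_u=\{i: I_i^{\le d}(f_u)\ge\delta\}$ have size at most $b$. For an edge $uv$ inside $U_0$, let $g$ be $f_v$ with each coordinate $\pi_{uv}(i)$ renamed to $i$. The demands give $\langle f_u,Q_j^{\otimes R}g\rangle=0$, and hence $\pi_{uv}(L_u)\cap L_v\ne\emptyset$. It follows that $|U_0|<\eta|U|$, so pair $j$ is separated in all but at most $2\eta N$ gadgets. This holds for every $j$, and therefore
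\[
\alpha\ge5(1-2k\eta)N .
\]
Choose $\ell$ large, then $\eta$ and $\eps$ small. Lemma~\ref{lem:reduction} gives a gap arbitrarily close to $5/2$.
\end{proof}

\subsection{Computation of an Approximate Tracking Set}

Preprocess $G$. Let $\mathcal O$ consist of the sets $V(C)\setminus\{a,b\}$, where $a,b$ is a local $s$-$t$ pair of a cycle $C$. Each of these sets is formed by one or two paths. By Lemma~\ref{lem:char}, the feasible sets for $\mathcal O$ are exactly the tracking sets.

Given an fvs $T$, we search for a member of $\mathcal O$ disjoint from $T$ by the enumeration used in~\cite{BCKKSV}. Only cycles with one or two vertices of $T$ matter. As $G\setminus T$ is a forest, such a cycle is determined by these vertices together with their predecessors and successors on it. So there are $O(|V|^6)$ candidates. For each candidate $C$, try all pairs $\{a,b\}\subseteq V(C)$ containing $T\cap V(C)$. One of the two orders of $a,b$ is a local pair exactly when $G\setminus(V(C)\setminus\{a,b\})$ has two disjoint paths from $\{s,t\}$ to $\{a,b\}$. A flow computation decides this.

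Thus Lemma~\ref{lem:ellipsoid} applies with $r=2$. Together with Corollary~\ref{cor:whard} and Lemma~\ref{lem:uhard}, it gives our main result.

\begin{theorem}[full form of Theorem~\ref{thm:tp}]
A tracking set of weight at most $4\cdot\OPT$, and in unweighted graphs of size at most $3\cdot\OPT$, can be computed in deterministic polynomial time. For every $\eps>0$, the factor $3-\eps$ is NP-hard to achieve in weighted graphs. Under the UGC, so are the factor $4-\eps$ in weighted graphs and the factor $5/2-\eps$ in unweighted graphs.
\end{theorem}

\end{document}
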